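\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\boldsymbol 1}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bl}{{\boldsymbol \ell}}
\newcommand{\TT}{\mathsf T}
\newcommand{\uM}{\underline M}
\newcommand{\ave}{\operatorname{ave}}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\allowdisplaybreaks

\begin{document}

\title[A short proof for estimators of SPDEs in two space dimensions]
{A short proof of the limit theorems for estimators of
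linear parabolic SPDEs in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tonaki, Kaino and Uchida introduced two-step estimators for a linear parabolic
SPDE on the unit square observed at high frequency.
We give a short, self-contained proof of their rate of convergence and
asymptotic normality theorems, for both of their driving noises.
It uses one moment inequality for sums of Ornstein--Uhlenbeck processes,
the diagonal of the heat kernel, and the orthogonality of sines on a grid.
The proof needs weaker assumptions on the initial value and on the sampling scheme.
It also shows that the original consistency statement lacks a condition
on the thinned time grid, and gives the necessary and sufficient one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $D=[0,1]^2$, and let $X$ solve the stochastic partial differential equation (SPDE)
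\begin{equation}\label{spde}
\dd X_t(y,z)
=\bigl\{\theta_2(\partial_y^2+\partial_z^2)+\theta_1\partial_y+\eta_1\partial_z+\theta_0\bigr\}
X_t(y,z)\,\dd t+\sigma\,\dd W_t^Q(y,z)
\end{equation}
on $[0,1]\times D$, with $X_0=\xi$ and $X_t=0$ on $\partial D$.
The noise $W^Q$ is one of two $Q$-Wiener processes defined in Section \ref{sec2},
and its regularity is set by a known number $\alpha\in(0,1)$.
The coefficients $\theta_0,\theta_1,\eta_1\in\mathbb R$ and $\theta_2,\sigma>0$
are to be estimated from the values of $X$ at the times $t_i=i/N$, $0\le i\le N$,
and the points $(y_{j_1},z_{j_2})=(j_1/M_1,j_2/M_2)$, $0\le j_1\le M_1$, $0\le j_2\le M_2$.

Estimation of SPDEs from squared increments goes back to
Bibinger and Trabs \cite{BT}, Chong \cite{Chong} and Cialenco and Huang \cite{CH};
see also Hildebrandt and Trabs \cite{HT}.
In one space dimension, Kaino and Uchida \cite{KU} added a second step, in which
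a Fourier coordinate of the solution is reconstructed from the data
and treated as a discretely observed diffusion.

Tonaki, Kaino and Uchida \cite{TKU} carried out both steps for \eqref{spde}.
They obtained a rate of convergence for the first step and
asymptotic normality for the second.
Their proof approximates oscillating lattice sums by integrals,
which takes boundary corrections and a long series of Fourier estimates.
It also requires fourth moment calculations, a Taylor expansion of the contrast function,
and a spatial continuity estimate for $X$.
Bossert \cite{Bossert} extended the Riemann sum method to higher dimensions
and proved central limit theorems for realized volatilities on sparse spatial designs.
The later papers \cite{TKU2,TKU3} obtain faster rates with different statistics,
built from increments in both time and space.

We prove the theorems of \cite{TKU}, for the same estimators, from four observations.
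\begin{enumerate}
\item[1.]
For any weighted sum of independent stationary Ornstein--Uhlenbeck processes,
the absolute covariances of one increment with all the others add up to its variance.
This gives a single inequality, Lemma \ref{lem1}, which controls
the realized volatility and both errors in the reconstructed coordinate.
\item[2.]
The variance of an increment of the stationary solution is an integral of the heat kernel
on the diagonal. That kernel is a product of two theta functions,
so no lattice sum has to be approximated.
\item[3.]
The logarithm of the regression function is affine.
Comparing two values of the contrast function therefore bounds the error of the first step directly.
\item[4.]
The Riemann sum in the second step is a discrete sine transform.
With the true weights, its error is an explicit sum of high frequency coordinates.
\end{enumerate}

These tools have precedents.
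Negative correlation of the increments and comparison with a stationary solution appear in \cite{BT}.
Writing a negative power as an integral of the heat kernel is the classical method for
spectral zeta functions \cite{MP}; heat kernels and zeta functions are used for
power variations in \cite{Chong} and \cite{CD}, respectively.
The comparison in item 3 is the basic inequality of least squares \cite{vdG},
and Bibinger and Bossert \cite{BB} used the log-linear structure to construct other estimators.
The aliasing identity in item 4 is stated in one dimension by Hildebrandt \cite{Hil},
who develops a simulation method of Davie and Gaines \cite{DG}.
Our contribution is the way they are combined.
No result of these papers is used in the proofs.

The hypotheses become weaker along the way.
We need no fourth moments of $\xi$ and no upper bound on the number of spatial points in the first step.
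For asymptotic normality with $n$ thinned observation times, the spatial resolution
$M_1\wedge M_2$ has to grow faster than $n^{1/(1+\alpha)}$,
whereas the condition in \cite{TKU} forces it to grow faster than $n^{1/\alpha}$.
One assertion cannot be proved as printed.
The consistency statements in \cite{TKU} allow the thinned time grid to stop well before time $1$,
and they are false in that case.
We prove that consistency holds exactly when the last thinned time tends to $1$;
see Remark \ref{rmk3}. The asymptotic normality statements need no correction.
All comparisons refer to the January 2022 version of \cite{TKU}.

Section \ref{sec2} describes the model.
Section \ref{sec3} defines the estimators and states the results, numbered as in \cite{TKU}.
Section \ref{sec4} contains the proofs.

\section{Preliminaries}\label{sec2}

Throughout, $\theta_0,\theta_1,\eta_1,\theta_2,\sigma$ denote the true values.
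Put $\kappa=\theta_1/\theta_2$ and $\eta=\eta_1/\theta_2$.
For $\bk=(k_1,k_2)\in\mathbb N^2$, let
\begin{equation*}
e_\bk(y,z)=2\sin(\pi k_1y)\sin(\pi k_2z)\,\ee^{-(\kappa y+\eta z)/2},
\qquad
\lambda_\bk=\theta_2\Bigl(\pi^2|\bk|^2+\frac{\kappa^2+\eta^2}{4}\Bigr)-\theta_0 .
\end{equation*}
The differential operator in \eqref{spde} maps $e_\bk$ to $-\lambda_\bk e_\bk$,
and the $e_\bk$ form an orthonormal basis of $L^2(D,\ee^{\kappa y+\eta z}\dd y\,\dd z)$.
As in \cite{TKU}, we assume that $\lambda_{1,1}>0$.
Let $\xi_\bk$ be the coefficients of $\xi$ in this basis,
and let $w_\bk$ be independent standard Brownian motions, independent of $\xi$.
The two noises are
\begin{equation*}
W_t^{Q_1}=\sum_\bk\lambda_\bk^{-\alpha/2}w_\bk(t)e_\bk,
\qquad
W_t^{Q_2}=\sum_\bk\mu_\bk^{-\alpha/2}w_\bk(t)e_\bk,
\end{equation*}
where $\mu_\bk=\pi^2|\bk|^2+\mu_0$ and $\mu_0>-2\pi^2$.
The mild solution and its point values are given by
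\begin{equation}\label{series}
X_t(y,z)=\sum_\bk x_\bk(t)e_\bk(y,z),
\qquad
x_\bk(t)=\ee^{-\lambda_\bk t}\xi_\bk+\sigma_\bk\int_0^t\ee^{-\lambda_\bk(t-u)}\dd w_\bk(u),
\end{equation}
with $\sigma_\bk^2=\sigma^2\lambda_\bk^{-\alpha}$ for $Q_1$ and
$\sigma_\bk^2=\sigma^2\mu_\bk^{-\alpha}$ for $Q_2$.

To treat the two noises together, set
\begin{equation*}
(s,\omega_\bk)=
\begin{cases}
(\sigma^2/\theta_2,\ \lambda_\bk)&\text{for }Q_1,\\
(\sigma^2/\theta_2^{1-\alpha},\ \theta_2\mu_\bk)&\text{for }Q_2.
\end{cases}
\end{equation*}
In both cases there are constants $b_0,b_1\in\mathbb R$ such that
\begin{equation}\label{common}
\sigma_\bk^2=s\theta_2\,\omega_\bk^{-\alpha},
\qquad
\omega_\bk=\theta_2\pi^2|\bk|^2+b_0>0,
\qquad
\lambda_\bk=\omega_\bk+b_1>0.
\end{equation}

\begin{asm}\label{asm}
There is a constant $C$ such that, for every finitely supported real sequence $(a_\bk)$,
\begin{equation*}
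\EE\Bigl[\Bigl(\sum_\bk a_\bk\xi_\bk\Bigr)^2\Bigr]\le C\sum_\bk a_\bk^2\lambda_\bk^{-1-\alpha}.
\end{equation*}
\end{asm}

Since $\sum_\bk\lambda_\bk^{-1-\alpha}<\infty$, this inequality extends to bounded sequences,
and $\sum_\bk a_\bk x_\bk(t)$ converges in mean square for every bounded $(a_\bk)$.
This applies in particular to the series in \eqref{series}.

\begin{rmk}\label{rmk1}
Assumption 1 of \cite{TKU} requires the $\xi_\bk$ to be independent, to satisfy a fourth moment bound,
and to satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] $\EE[\xi_\bk]=0$ for all $\bk$, and $\sup_\bk\lambda_\bk^{1+\alpha}\EE[\xi_\bk^2]<\infty$;
\item[(ii)] $\sum_\bk\lambda_\bk^{1+\alpha}\EE[\xi_\bk^2]<\infty$.
\end{enumerate}
Our assumption follows by orthogonality in case (i),
and by the Cauchy--Schwarz inequality in case (ii).
\end{rmk}

\section{Main results}\label{sec3}

All limits are taken as $N\to\infty$, and the other sample sizes may depend on $N$.
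We write
\begin{equation*}
\beta=\tfrac12\wedge(1-\alpha),\qquad \Delta_N=1/N,\qquad M=M_1M_2,\qquad \uM=M_1\wedge M_2.
\end{equation*}

\subsection{SPDE driven by $Q_1$-Wiener process}\label{sec3.1}

The first step estimates $\nu=(s,\kappa,\eta)$.
Fix $\delta\in(0,1/2)$, put $D_\delta=[\delta,1-\delta]^2$, and choose
integers $\overline m_1\le M_1$ and $\overline m_2\le M_2$.
Let $\widetilde y_1<\dots<\widetilde y_{m_1}$ be those of the points
$\lfloor M_1/\overline m_1\rfloor j/M_1$, $0\le j\le\overline m_1$, which lie in $[\delta,1-\delta]$.
Define $\widetilde z_1<\dots<\widetilde z_{m_2}$ in the same way, and put $m=m_1m_2$.
We always assume that $m_1,m_2\ge2$; otherwise the contrast function below does not identify $\nu$.
With $\Delta_iX=X_{t_i}-X_{t_{i-1}}$, set
\begin{equation*}
Z_N(y,z)=\frac1{N\Delta_N^\alpha}\sum_{i=1}^N(\Delta_iX)^2(y,z),
\qquad
g_\nu(y,z)=\frac{\Gamma(1-\alpha)}{4\pi\alpha}\,s\,\ee^{-\kappa y-\eta z}.
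\end{equation*}

\begin{prop}\label{prop1}
Under Assumption \ref{asm}, uniformly on $D_\delta$,
\begin{equation}\label{Zrate}
\EE|Z_N-g_\nu|=O(N^{-\beta}).
\end{equation}
Moreover $\EE[(\Delta_iX)^2]=\Delta_N^\alpha g_\nu+r_{N,i}+O(\Delta_N)$,
where $\sum_{i=1}^N|r_{N,i}|=O(\Delta_N^\alpha)$.
\end{prop}

Let $\Xi\subset(0,\infty)\times\mathbb R^2$ be a compact set containing $\nu$,
and let $\hat\nu=(\hat s,\hat\kappa,\hat\eta)$ be a measurable minimizer over $\nu'\in\Xi$ of
\begin{equation*}
U(\nu')=\sum_{j_1=1}^{m_1}\sum_{j_2=1}^{m_2}(Z_N-g_{\nu'})^2(\widetilde y_{j_1},\widetilde z_{j_2}).
\end{equation*}

\begin{thm}\label{th1}
Under Assumption \ref{asm}, $\EE|\hat\nu-\nu|\le CN^{-\beta}$,
where $C$ does not depend on any of the sample sizes.
In particular, if $m=O(N^\rho)$ and $\gamma<\beta-\rho/2$, then
\begin{equation*}
m^{1/2}N^\gamma(\hat\nu-\nu)\pto0.
\end{equation*}
\end{thm}

For the second step, choose $n\le N$ and put
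\begin{equation*}
h_n=\lfloor N/n\rfloor/N,\qquad T_n=nh_n\in(1/2,1].
\end{equation*}
The thinned times are $0,h_n,\dots,T_n$.
The approximate coordinate process and its realized variance are
\begin{align}
\hat x_\bk(t)&=\frac2M\sum_{j_1=1}^{M_1}\sum_{j_2=1}^{M_2}
X_t(y_{j_1},z_{j_2})\sin(\pi k_1y_{j_1})\sin(\pi k_2z_{j_2})\,
\ee^{(\hat\kappa y_{j_1}+\hat\eta z_{j_2})/2},
\label{xhat}\\
\hat\sigma_\bk^2&=\sum_{i=1}^n\bigl(\hat x_\bk(ih_n)-\hat x_\bk((i-1)h_n)\bigr)^2.
\nonumber
\end{align}
The parameter $\bs\vartheta=(\theta_0,\theta_1,\eta_1,\theta_2,\sigma^2)^\TT$ is determined by
$(\nu,\sigma_{1,1}^2,\sigma_{1,2}^2)$ through the equations
\begin{equation}\label{system1}
\begin{gathered}
\lambda_{1,j}=(s\theta_2/\sigma_{1,j}^2)^{1/\alpha}\quad(j=1,2),
\qquad
\lambda_{1,2}-\lambda_{1,1}=3\pi^2\theta_2,\\
(\theta_1,\eta_1,\sigma^2)=(\kappa,\eta,s)\,\theta_2,
\qquad
\theta_0=-\lambda_{1,1}+\Bigl(\frac{\kappa^2+\eta^2}4+2\pi^2\Bigr)\theta_2.
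\end{gathered}
\end{equation}
The estimator $\hat{\bs\vartheta}$ of \cite{TKU} solves these equations with
$(\hat\nu,\hat\sigma_{1,1}^2,\hat\sigma_{1,2}^2)$ in place of $(\nu,\sigma_{1,1}^2,\sigma_{1,2}^2)$.
Thus
\begin{equation}\label{theta2}
\hat\theta_2=\biggl\{\frac{3\pi^2\,\hat s^{-1/\alpha}}
{\hat\sigma_{1,2}^{-2/\alpha}-\hat\sigma_{1,1}^{-2/\alpha}}\biggr\}^{\alpha/(1-\alpha)},
\end{equation}
and the other components follow by substitution.
It may be defined arbitrarily outside the event $\{\hat\sigma_{1,1}^2>\hat\sigma_{1,2}^2>0\}$,
whose probability will tend to $1$. Let
\begin{equation*}
\bs p_j=\frac{\lambda_{1,1}\lambda_{1,2}}{\alpha}(1,0,0,0,0)^\TT-\frac{\lambda_{1,j}}{1-\alpha}\bs\vartheta,
\qquad
J=\frac{2}{9\pi^4\theta_2^2}\bigl(\bs p_1\bs p_1^\TT+\bs p_2\bs p_2^\TT\bigr).
\end{equation*}
Multiplying out gives the matrix $J$ of \cite{TKU}.

\begin{thm}\label{th2}
Let Assumption \ref{asm} hold and let $n\to\infty$.
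\begin{enumerate}
\item[(1)]
If $n/\uM^{2+2\alpha}\to0$, then $\hat{\bs\vartheta}\pto\bs\vartheta$ if and only if $T_n\to1$.
\item[(2)]
If $n^{2-\alpha}/N^{2\beta}\to0$ and $n/\uM^{1+\alpha}\to0$, then
$\sqrt n(\hat{\bs\vartheta}-\bs\vartheta)\dto N(0,J)$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk2}
In \cite{TKU} it is assumed that $m=O(N^\rho)$ with $0<\rho<2\beta$, that $\gamma<\beta-\rho/2$, and that
\begin{equation}\label{old}
\frac{n^{j-\alpha}}{mN^{2\gamma}}\to0,
\qquad
\frac{n^{j-\alpha+\epsilon}}{\uM^{2\epsilon}}\to0
\quad\text{for some }\epsilon\in(0,\alpha),
\end{equation}
with $j=1$ for consistency and $j=2$ for asymptotic normality.
The first condition implies $n^{j-\alpha}/N^{2\beta}\to0$.
Raising the second to the power $\alpha/\epsilon$ gives $n^j/\uM^{2\alpha}\to0$,
and hence $n^j/\uM^{2+2\alpha}\to0$.
So \eqref{old} implies the hypotheses of part $(j)$ of Theorem \ref{th2}.
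\end{rmk}

\begin{rmk}\label{rmk3}
The condition $T_n\to1$ is missing from the consistency statements of \cite{TKU},
and \eqref{old} with $j=1$ does not imply it. For example, take
\begin{equation*}
\alpha=\rho=\tfrac12,\quad \gamma=\tfrac18,\quad \epsilon=\tfrac14,\quad
M_1=M_2=N^2,\quad \overline m_1=\overline m_2=\lfloor N^{1/4}\rfloor,\quad n=\lceil2N/3\rceil.
\end{equation*}
Then \eqref{old} holds with $j=1$, but $T_n\to2/3$,
and the proof below gives $\hat\theta_2\pto\frac49\theta_2$.
The condition does hold whenever $n=o(N)$ or $n$ divides $N$.
If $\hat\sigma_\bk^2$ is replaced by $\hat\sigma_\bk^2/T_n$, then \eqref{expansion} below shows that
consistency holds with no condition on $T_n$, and that part (2) is unchanged.
\end{rmk}

\subsection{SPDE driven by $Q_2$-Wiener process}\label{sec3.2}

We keep the definitions of $Z_N$, $g_\nu$, $\hat\nu$ and $\hat\sigma_\bk^2$.
Now $s=\sigma^2/\theta_2^{1-\alpha}$.

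\begin{prop}\label{prop2}
Proposition \ref{prop1} holds for the $Q_2$-Wiener process.
\end{prop}

\begin{thm}\label{th3}
Theorem \ref{th1} holds for the $Q_2$-Wiener process.
\end{thm}

The equations that replace \eqref{system1} are
\begin{equation}\label{system2}
\begin{gathered}
\mu_{1,j}=(\sigma^2/\sigma_{1,j}^2)^{1/\alpha}\quad(j=1,2),
\qquad
\mu_{1,1}=2\pi^2+\mu_0,\qquad \mu_{1,2}=5\pi^2+\mu_0,\\
\theta_2=(\sigma^2/s)^{1/(1-\alpha)},
\qquad
(\theta_1,\eta_1)=(\kappa,\eta)\,\theta_2.
\end{gathered}
\end{equation}
If $\mu_0$ is known, put $\check\sigma^2=\mu_{1,1}^\alpha\hat\sigma_{1,1}^2$.
If it is unknown, put
\begin{equation*}
\bar\sigma^2=\biggl\{\frac{3\pi^2}{\hat\sigma_{1,2}^{-2/\alpha}-\hat\sigma_{1,1}^{-2/\alpha}}\biggr\}^\alpha,
\qquad
\bar\mu_0=(\bar\sigma^2/\hat\sigma_{1,1}^2)^{1/\alpha}-2\pi^2.
\end{equation*}
Inserting $\hat\nu$ and $\check\sigma^2$ or $\bar\sigma^2$ in the second line of \eqref{system2}
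gives the estimators $\check{\bs\psi}$ and $\bar{\bs\psi}$ of
$\bs\psi=(\theta_1,\eta_1,\theta_2,\sigma^2)^\TT$.
The covariance matrices of \cite{TKU} can be written as
\begin{equation*}
K=2\bs\phi\bs\phi^\TT,
\qquad
L=\frac2{9\pi^4}\bigl(\bs q_1\bs q_1^\TT+\bs q_2\bs q_2^\TT\bigr),
\end{equation*}
where
\begin{equation*}
\bs\phi=\frac1{1-\alpha}\bigl(\theta_1,\eta_1,\theta_2,(1-\alpha)\sigma^2\bigr)^\TT,
\qquad
\bs q_j=\begin{pmatrix}\mu_{1,1}\mu_{1,2}/\alpha\\ \mu_{1,j}\,\bs\phi\end{pmatrix}.
\end{equation*}

\begin{thm}\label{th4}
Let Assumption \ref{asm} hold and let $n\to\infty$.
\begin{enumerate}
\item[(1)]
If $n/\uM^{2+2\alpha}\to0$, then each of the estimators $\check{\bs\psi}$ and
$(\bar\mu_0,\bar{\bs\psi})$ is consistent if and only if $T_n\to1$.
\item[(2)]
If $n^{2-\alpha}/N^{2\beta}\to0$ and $n/\uM^{1+\alpha}\to0$, then
\begin{equation*}
\sqrt n(\check{\bs\psi}-\bs\psi)\dto N(0,K),
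\qquad
\sqrt n\begin{pmatrix}\bar\mu_0-\mu_0\\ \bar{\bs\psi}-\bs\psi\end{pmatrix}\dto N(0,L).
\end{equation*}
\end{enumerate}
\end{thm}

\section{Proofs}\label{sec4}

Assumption \ref{asm} is in force, and the following notation is used.
\begin{enumerate}
\item[1.]
$A\lesssim B$ means $A\le CB$, where $C$ may depend on the model, on $\delta$, on $\Xi$ and,
when one coordinate $x_\bk$ is studied, on $\bk$.
We write $A\asymp B$ if $A\lesssim B\lesssim A$.
\item[2.]
Given $n\ge1$ and $0<h\le1/n$, put $\Delta_if=f(ih)-f((i-1)h)$ and define the seminorm
\begin{equation*}
\|f\|=\|f\|_{n,h}=\Bigl(\sum_{i=1}^n(\Delta_if)^2\Bigr)^{1/2}.
\end{equation*}
\item[3.]
The stationary variance of $x_\bk$ is $V_\bk=\sigma_\bk^2/(2\lambda_\bk)$.
By \eqref{common}, $V_\bk\asymp\lambda_\bk^{-1-\alpha}\asymp|\bk|^{-2-2\alpha}$.
\item[4.]
For a bounded deterministic sequence $a=(a_\bk)$, put
\begin{equation*}
X_t^a=\sum_\bk a_\bk x_\bk(t),
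\qquad
v_a(h)=2\sum_\bk a_\bk^2V_\bk(1-\ee^{-\lambda_\bk h}).
\end{equation*}
\end{enumerate}

\subsection{Proofs of lemmas}

The four lemmas hold for both noises.

\begin{lem}\label{lem1}
Write $v=v_a(h)$. Uniformly in $a$, $n$ and $h$,
\begin{equation*}
\EE\bigl|\|X^a\|^2-nv\bigr|\lesssim\sqrt n\,v,
\qquad
\sum_{i=1}^n\bigl|\EE[(\Delta_iX^a)^2]-v\bigr|\lesssim v.
\end{equation*}
In particular, $\EE\|X^a\|^2\lesssim nv$.
\end{lem}

\begin{proof}
Put $\varrho_\bk=\ee^{-\lambda_\bk h}$.
Enlarging the probability space, take independent variables $\zeta_\bk\sim N(0,V_\bk)$,
independent of $\xi$ and of the Brownian motions. Let
\begin{equation*}
R_t^\xi=\sum_\bk a_\bk\xi_\bk\ee^{-\lambda_\bk t},
\qquad
R_t^\zeta=\sum_\bk a_\bk\zeta_\bk\ee^{-\lambda_\bk t},
\qquad
Y=X^a-R^\xi+R^\zeta.
\end{equation*}
Assumption \ref{asm}, applied to each increment, gives
\begin{equation}\label{transient}
\EE\|R^\xi\|^2\lesssim\sum_\bk a_\bk^2V_\bk(1-\varrho_\bk)^2\sum_{i\ge0}\varrho_\bk^{2i}\le v.
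\end{equation}
The same bound holds for $R^\zeta$.

The process $Y$ is centered and Gaussian, with covariance
$\sum_\bk a_\bk^2V_\bk\ee^{-\lambda_\bk|t-u|}$ between times $t$ and $u$.
Hence $\EE[\Delta_iY\Delta_jY]=c_{i-j}$, where
\begin{equation*}
c_0=v,\qquad
c_j=-\sum_\bk a_\bk^2V_\bk(1-\varrho_\bk)^2\varrho_\bk^{|j|-1}\quad(j\ne0).
\end{equation*}
Summing the geometric series gives $\sum_{j\ne0}|c_j|=v$.
Therefore $\EE\|Y\|^2=nv$ and, by the Gaussian formula for fourth moments,
\begin{equation*}
\operatorname{Var}\|Y\|^2=2\sum_{i,j=1}^nc_{i-j}^2\le4nv^2.
\end{equation*}
With $R=R^\xi-R^\zeta$ we have
$\bigl|\|X^a\|^2-\|Y\|^2\bigr|\le\|R\|^2+2\|R\|\,\|Y\|$.
By \eqref{transient} and the Cauchy--Schwarz inequality, the right side has expectation
$\lesssim\sqrt n\,v$. This proves the first bound.

The process $X^a-R^\xi=Y-R^\zeta$ is centered and independent of $(\xi,\zeta)$. Thus
$\EE[(\Delta_iX^a)^2]-v=\EE[(\Delta_iR^\xi)^2]-\EE[(\Delta_iR^\zeta)^2]$,
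and the second bound follows from \eqref{transient}.
\end{proof}

\begin{lem}\label{lem2}
Let $a_\bk=e_\bk(y,z)$ and $0<h\le1$. Then $v_a(h)\lesssim h^\alpha$ uniformly on $D$, and
\begin{equation*}
v_a(h)=g_\nu(y,z)h^\alpha+O(h)\quad\text{uniformly on }D_\delta.
\end{equation*}
\end{lem}

\begin{proof}
Let $G(t)=\sum_\bk\ee^{-\omega_\bk t}e_\bk(y,z)^2$.
From \eqref{common}, the identity
$\omega^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty u^{\alpha-1}\ee^{-\omega u}\dd u$
and Tonelli's theorem,
\begin{equation}\label{heat}
v_a(h)=\int_0^h\sum_\bk\sigma_\bk^2\ee^{-\lambda_\bk t}e_\bk(y,z)^2\,\dd t
=\frac{s\theta_2}{\Gamma(\alpha)}\int_0^h\ee^{-b_1t}\int_0^\infty u^{\alpha-1}G(t+u)\,\dd u\,\dd t.
\end{equation}
The sum $G$ factorizes as
\begin{equation*}
G(t)=\ee^{-b_0t-\kappa y-\eta z}H(\theta_2t,y)H(\theta_2t,z),
\qquad
H(t,y)=\sum_{k\ge1}(1-\cos2\pi ky)\,\ee^{-\pi^2k^2t}.
\end{equation*}
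For all $y$ we have $0\le H(t,y)\le2\int_0^\infty\ee^{-\pi^2u^2t}\dd u=(\pi t)^{-1/2}$.
Poisson summation for the Gaussian states that
$\sum_{k\in\mathbb Z}\ee^{-\pi^2k^2t}\cos2\pi ky=(\pi t)^{-1/2}\sum_{j\in\mathbb Z}\ee^{-(j+y)^2/t}$.
For $y\in[\delta,1-\delta]$ it gives
\begin{equation*}
H(t,y)=\frac1{\sqrt{4\pi t}}\sum_{j\in\mathbb Z}\bigl(\ee^{-j^2/t}-\ee^{-(j+y)^2/t}\bigr)
=\frac{1+O(t)}{\sqrt{4\pi t}},
\end{equation*}
where all exponentials except $\ee^0$ were bounded by $\ee^{-u}\le1/u$.
Use these two estimates for $t\le1$, and use $G(t)\le\ee^{-\omega_{1,1}(t-1)}G(1)$ for $t\ge1$.
We obtain, for all $t>0$,
\begin{equation*}
G(t)\lesssim\frac1t\quad\text{on }D,
\qquad
G(t)=\frac{\ee^{-\kappa y-\eta z}}{4\pi\theta_2t}+O\Bigl(\frac1{1+t}\Bigr)\quad\text{on }D_\delta.
\end{equation*}
Now apply the beta integral
$\int_0^\infty u^{\alpha-1}(t+u)^{-1}\dd u=\Gamma(\alpha)\Gamma(1-\alpha)t^{\alpha-1}$,
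at $t$ for the main term and at $1+t$ for the error.
For $t\le1$, the integrand of the $t$-integral in \eqref{heat}, including the constant in front, is
$O(t^{\alpha-1})$ on $D$ and equals $\alpha g_\nu(y,z)t^{\alpha-1}+O(1)$ on $D_\delta$.
Integration over $(0,h)$ gives both claims.
\end{proof}

Let $\widetilde x_\bk$ be the sum \eqref{xhat} with the true values $\kappa,\eta$
in place of $\hat\kappa,\hat\eta$.

\begin{lem}\label{lem3}
If $k_1<M_1$ and $k_2<M_2$, then $\EE\|\widetilde x_\bk-x_\bk\|^2\lesssim n\uM^{-2-2\alpha}$.
\end{lem}

\begin{proof}
Insert \eqref{series} in the definition of $\widetilde x_\bk$.
The exponential weights cancel, so $\widetilde x_\bk=\sum_\bl a_\bl x_\bl$ with
\begin{equation*}
a_\bl=\prod_{r=1}^2\frac2{M_r}\sum_{j=1}^{M_r}\sin\frac{\pi k_rj}{M_r}\sin\frac{\pi\ell_rj}{M_r}
=\prod_{r=1}^2\bigl(\ind_{\{2M_r\mid\ell_r-k_r\}}-\ind_{\{2M_r\mid\ell_r+k_r\}}\bigr).
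\end{equation*}
The second equality follows by extending each sum to a full period $2M_r$
and summing roots of unity.
Thus $a_\bk=1$. Every other nonzero coefficient is $\pm1$, and its index has the form
$\ell_r=|k_r+2M_rj_r|$ with $\bs j\in\mathbb Z^2\setminus\{0\}$.
Such an index satisfies $|\bl|\ge\uM|\bs j|$. By Lemma \ref{lem1},
\begin{equation*}
\EE\|\widetilde x_\bk-x_\bk\|^2\lesssim n\sum_{\bl\ne\bk}a_\bl^2V_\bl
\lesssim n\sum_{\bs j\ne0}(\uM|\bs j|)^{-2-2\alpha}\lesssim n\uM^{-2-2\alpha}.
\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem4}
There are $\chi^2_n$-distributed variables $\chi_{\bk,n}$, independent for different $\bk$,
such that for each fixed $\bk$,
\begin{equation*}
\|x_\bk\|^2=\sigma_\bk^2h\,\chi_{\bk,n}+O_p(1/n).
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{series}, $\Delta_ix_\bk=\varepsilon_i-d_i$, where
\begin{equation*}
\varepsilon_i=\sigma_\bk\int_{(i-1)h}^{ih}\ee^{-\lambda_\bk(ih-u)}\dd w_\bk(u),
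\qquad
d_i=(1-\ee^{-\lambda_\bk h})\,x_\bk((i-1)h).
\end{equation*}
The $\varepsilon_i$ are i.i.d.\ centered normal variables with variance $\sigma_\bk^2h(1+O(h))$.
So $\sum_i\varepsilon_i^2=\sigma_\bk^2h(1+O(h))\chi_{\bk,n}$, where $\chi_{\bk,n}$ depends only on $w_\bk$.
Also $\EE[d_i^2]\lesssim h^2$, and $\varepsilon_i$ is independent of $\xi$ and of $w_\bk$
up to time $(i-1)h$. Hence $\EE\sum_id_i^2\lesssim nh^2\le1/n$ and
$\EE[(\sum_id_i\varepsilon_i)^2]\lesssim nh^3\le1/n^2$.
Expanding $\sum_i(\varepsilon_i-d_i)^2$ gives the claim.
\end{proof}

\subsection{Proofs of Proposition \ref{prop1}, Theorems \ref{th1} and \ref{th2}}

\begin{proof}[\bf Proof of Proposition \ref{prop1}]
Take $n=N$, $h=1/N$ and $a_\bk=e_\bk(y,z)$, so that $Z_N=N^{\alpha-1}\|X^a\|^2$.
Lemmas \ref{lem1} and \ref{lem2} give
\begin{equation*}
\EE|Z_N-g_\nu|\lesssim N^{\alpha-1/2}v_a(h)+|N^\alpha v_a(h)-g_\nu|\lesssim N^{-1/2}+N^{\alpha-1}.
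\end{equation*}
They also give the second assertion, with $r_{N,i}=\EE[(\Delta_iX^a)^2]-v_a(h)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
The points $\widetilde y_j$ are equally spaced, with step $\tau$ say.
The grid from which they are selected starts at $0$ and ends beyond $1/2$.
Thus $\widetilde y_1-\tau<\delta$ and $\widetilde y_{m_1}+\tau>1/2$,
and so $(m_1+1)\tau>1/2-\delta$.
Since $m_1\ge2$, their empirical variance satisfies
\begin{equation*}
S_1=\tau^2(m_1^2-1)/12\ge(1/2-\delta)^2/36.
\end{equation*}
The same bound holds for the empirical variance $S_2$ of the $\widetilde z_j$.

Write $\ave$ for the average over the $m$ points $(\widetilde y_{j_1},\widetilde z_{j_2})$, and put
\begin{equation*}
f=g_{\hat\nu}-g_\nu,
\qquad
F=\log g_{\hat\nu}-\log g_\nu=\log(\hat s/s)-(\hat\kappa-\kappa)y-(\hat\eta-\eta)z.
\end{equation*}
As $\Xi$ is compact, $|f|\asymp|F|\lesssim|\hat\nu-\nu|$ on $D$, and
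$|\hat s-s|\lesssim|\ave F|+|\hat\kappa-\kappa|+|\hat\eta-\eta|$.
The points form a product grid, so
\begin{equation*}
\ave(f^2)\asymp\ave(F^2)=(\ave F)^2+S_1(\hat\kappa-\kappa)^2+S_2(\hat\eta-\eta)^2\gtrsim|\hat\nu-\nu|^2.
\end{equation*}
On the other hand, expanding the squares in $U(\hat\nu)\le U(\nu)$ gives
\begin{equation*}
\ave(f^2)\le2\ave\bigl(f\,(Z_N-g_\nu)\bigr)\lesssim|\hat\nu-\nu|\,\ave|Z_N-g_\nu|.
\end{equation*}
Hence $|\hat\nu-\nu|\lesssim\ave|Z_N-g_\nu|$. Take expectations and use \eqref{Zrate}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Take $h=h_n$ and $\bk\in\{(1,1),(1,2)\}$. In both parts $\uM\to\infty$, so Lemma \ref{lem3} applies.
The weights in \eqref{xhat} are Lipschitz functions of $\hat\nu\in\Xi$.
By the triangle inequality,
\begin{equation*}
\|\hat x_\bk-\widetilde x_\bk\|\lesssim|\hat\nu-\nu|\cdot
\frac1M\sum_{j_1=1}^{M_1}\sum_{j_2=1}^{M_2}\|X_\cdot(y_{j_1},z_{j_2})\|.
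\end{equation*}
The first factor is $O_p(N^{-\beta})$ by Theorem \ref{th1}.
The second has expectation $\lesssim n^{(1-\alpha)/2}$ by Lemmas \ref{lem1} and \ref{lem2}.
Together with Lemma \ref{lem3}, this yields
\begin{equation*}
\|\hat x_\bk-x_\bk\|=O_p(\epsilon_n),
\qquad
\epsilon_n^2=n^{1-\alpha}N^{-2\beta}+n\uM^{-2-2\alpha}.
\end{equation*}
In both parts $\epsilon_n\to0$, because $n\le N$ and $1-\alpha<2\beta$.
Since $\hat\sigma_\bk^2=\|\hat x_\bk\|^2$, the triangle inequality and Lemma \ref{lem4} now give
\begin{equation}\label{expansion}
\hat\sigma_\bk^2=T_n\,\sigma_\bk^2\,\frac{\chi_{\bk,n}}n+O_p\Bigl(\epsilon_n+\frac1n\Bigr).
\end{equation}

(1) The estimator is a smooth function of $(\hat\nu,\hat\sigma_{1,1}^2,\hat\sigma_{1,2}^2)$ on the set
where $\hat s>0$ and $\hat\sigma_{1,1}^2>\hat\sigma_{1,2}^2>0$.
This function takes the value $\bs\vartheta$ at $(\nu,\sigma_{1,1}^2,\sigma_{1,2}^2)$.
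If $T_n\to1$, consistency therefore follows from Theorem \ref{th1} and \eqref{expansion}.
Otherwise $T_n\to T\in[1/2,1)$ along a subsequence.
Along it $\hat\sigma_\bk^2\pto T\sigma_\bk^2$, and \eqref{theta2} gives
$\hat\theta_2\pto T^{1/(1-\alpha)}\theta_2\ne\theta_2$.

(2) The hypotheses say that $\sqrt n\,\epsilon_n\to0$, and they imply $\sqrt nN^{-\beta}\to0$.
Since $3\beta=2\beta+\beta\le2-\alpha$, they also imply
\begin{equation*}
\sqrt n(1-T_n)\le n^{3/2}/N\le\bigl(n^{2-\alpha}/N^{2\beta}\bigr)^{1/(2\beta)}\to0.
\end{equation*}
By Theorem \ref{th1}, \eqref{expansion} and the central limit theorem for i.i.d.\ variables,
\begin{equation}\label{clt}
\sqrt n\Bigl(\hat\nu-\nu,\ \log\frac{\hat\sigma_{1,1}^2}{\sigma_{1,1}^2},\
\log\frac{\hat\sigma_{1,2}^2}{\sigma_{1,2}^2}\Bigr)\dto(0,u_1,u_2),
\end{equation}
where $u_1,u_2$ are independent $N(0,2)$ variables.

By the delta method, it remains to differentiate the solution of \eqref{system1}
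in the direction $\dd\nu=0$, $\dd\log\sigma_{1,j}^2=u_j$. Put $u_0=\dd\log\theta_2$.
The first line of \eqref{system1} gives $\dd\lambda_{1,j}=\lambda_{1,j}(u_0-u_j)/\alpha$ and
$\dd\lambda_{1,2}-\dd\lambda_{1,1}=(\lambda_{1,2}-\lambda_{1,1})u_0$. Therefore
\begin{equation*}
u_0=\frac{\lambda_{1,2}u_2-\lambda_{1,1}u_1}{3\pi^2\theta_2(1-\alpha)}.
\end{equation*}
The second line gives
$\dd(\theta_1,\eta_1,\theta_2,\sigma^2)=(\theta_1,\eta_1,\theta_2,\sigma^2)u_0$ and
\begin{equation*}
\dd\theta_0=-\dd\lambda_{1,1}+(\lambda_{1,1}+\theta_0)u_0
=\theta_0u_0+\frac{\lambda_{1,1}\lambda_{1,2}(u_1-u_2)}{3\pi^2\theta_2\alpha}.
\end{equation*}
Thus $\dd\bs\vartheta=(\bs p_1u_1-\bs p_2u_2)/(3\pi^2\theta_2)$, which has law $N(0,J)$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop2}, Theorems \ref{th3} and \ref{th4}}

\begin{proof}[\bf Proofs of Proposition \ref{prop2} and Theorem \ref{th3}]
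The proofs of Proposition \ref{prop1} and Theorem \ref{th1} use the noise only through \eqref{common},
so they cover $Q_2$ as well.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th4}]
For the same reason, \eqref{expansion} holds in both parts and \eqref{clt} holds in part (2).

(1) If $T_n\to1$, the estimators are consistent by continuity.
If $T_n\to T<1$ along a subsequence, then along it both $\check\sigma^2$ and $\bar\sigma^2$
converge in probability to $T\sigma^2$.

(2) Differentiate \eqref{system2} in the same direction as before, and now put $u_0=\dd\log\sigma^2$.
The second line gives $\dd\bs\psi=\bs\phi u_0$.
If $\mu_0$ is known, the estimator uses only the equation with $j=1$.
Then $u_0=u_1$, and $\dd\bs\psi$ has law $N(0,K)$.
If $\mu_0$ is unknown, the first line gives $\dd\mu_0=\mu_{1,j}(u_0-u_j)/\alpha$ for $j=1,2$. Hence
\begin{equation*}
u_0=\frac{\mu_{1,2}u_2-\mu_{1,1}u_1}{3\pi^2},
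\qquad
\dd\mu_0=\frac{\mu_{1,1}\mu_{1,2}(u_2-u_1)}{3\pi^2\alpha}.
\end{equation*}
So $(\dd\mu_0,\dd\bs\psi^\TT)^\TT=(\bs q_2u_2-\bs q_1u_1)/(3\pi^2)$, which has law $N(0,L)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
M. Bibinger and P. Bossert.
Efficient parameter estimation for parabolic SPDEs based on a log-linear model for realized volatilities.
\emph{Jpn. J. Stat. Data Sci.} 6 (2023), 407--429.

\bibitem{BT}
M. Bibinger and M. Trabs.
Volatility estimation for stochastic PDEs using high-frequency observations.
\emph{Stochastic Process. Appl.} 130 (2020), 3005--3052.

\bibitem{Bossert}
P. Bossert.
Parameter estimation for second-order SPDEs in multiple space dimensions.
arXiv:2310.17828, 2023.

\bibitem{Chong}
C. Chong.
High-frequency analysis of parabolic stochastic PDEs.
\emph{Ann. Statist.} 48 (2020), 1143--1167.

\bibitem{CD}
C. Chong and R. C. Dalang.
Power variations in fractional Sobolev spaces for a class of parabolic stochastic PDEs.
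arXiv:2006.15817, 2020.

\bibitem{CH}
I. Cialenco and Y. Huang.
A note on parameter estimation for discretely sampled SPDEs.
\emph{Stoch. Dyn.} 20 (2020), 2050016.

\bibitem{DG}
A. M. Davie and J. G. Gaines.
Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations.
\emph{Math. Comp.} 70 (2001), 121--134.

\bibitem{Hil}
F. Hildebrandt.
On generating fully discrete samples of the stochastic heat equation on an interval.
arXiv:2001.03403, 2020.

\bibitem{HT}
F. Hildebrandt and M. Trabs.
Parameter estimation for SPDEs based on discrete observations in time and space.
\emph{Electron. J. Stat.} 15 (2021), 2716--2776.

\bibitem{KU}
Y. Kaino and M. Uchida.
Parametric estimation for a parabolic linear SPDE model based on discrete observations.
\emph{J. Statist. Plann. Inference} 211 (2021), 190--220.

\bibitem{MP}
S. Minakshisundaram and \AA. Pleijel.
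Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds.
\emph{Canad. J. Math.} 1 (1949), 242--256.

\bibitem{TKU}
Y. Tonaki, Y. Kaino and M. Uchida.
Parameter estimation for linear parabolic SPDEs in two space dimensions based on high frequency data.
arXiv:2201.09036, 2022.

\bibitem{TKU2}
Y. Tonaki, Y. Kaino and M. Uchida.
Parametric estimation for linear parabolic SPDEs in two space dimensions based on temporal and spatial increments.
arXiv:2304.09441, 2023.

\bibitem{TKU3}
Y. Tonaki, Y. Kaino and M. Uchida.
Small noise asymptotics for linear parabolic SPDEs in two space dimensions with unknown damping factors.
arXiv:2609.11162, 2026.

\bibitem{vdG}
S. van de Geer.
\emph{Empirical Processes in M-Estimation}.
Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
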